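\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\heat}{\mathcal{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\ver}{ver}

\title{Deterministic thermostats as limits of heat baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
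The Gaussian and Nos\'e--Hoover thermostats replace a heat bath by a
deterministic, reversible force. It has long been debated whether they
describe any system in contact with a real bath, and whether their
phase space contraction and singular steady states are physical.

We answer these questions in the affirmative. First, we determine all
limits of mechanical systems with Langevin baths at fixed temperatures,
when the friction on a set of mutually orthogonal directions tends to
infinity. The Gaussian and Nos\'e--Hoover thermostats both occur, and
phase space contraction always equals the Clausius entropy flow into
the baths. Secondly, for every transitive Anosov Gaussian thermostat we
construct such a system whose steady states converge to the SRB
measure, with an independent random speed. Its entropy production
converges to the mean speed times minus the sum of the Lyapunov
exponents.

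MSC2020 numbers: 82C05, 82C31, 37D20, 37J60, 60H10

Keywords: thermostats, Langevin dynamics, entropy production,
SRB measures, averaging, nonholonomic constraints
\end{abstract}

\maketitle

\section{Introduction}

A driven mechanical system heats up unless it is cooled. In molecular
dynamics, and in much of the mathematical theory of nonequilibrium
steady states, the cooling is done by a deterministic thermostat: a
velocity dependent force, added by hand, that keeps the kinetic energy
under control~\cite{Nos84,Hoo85,EM90}. The resulting flow is reversible
but does not preserve volume. One takes its Sinai--Ruelle--Bowen (SRB)
measure as the steady state, and its rate of phase space contraction as
the entropy production~\cite{GC95,Rue99}.

We address the question whether this description can be derived from
actual heat baths. We show that it can, at two levels. At the level of
trajectories, Theorems~\ref{thm:limit} and~\ref{thm:realize}
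characterize the strong friction limits of mechanical systems with
Langevin baths. The standard thermostats are among them, and their
contraction rate is the heat given to the baths divided by temperature.
At the level of steady states, Theorem~\ref{thm:steady} obtains the SRB
measure of any transitive Anosov Gaussian thermostat as a limit of
stationary measures. The number of degrees of freedom, the temperatures
and the driving force stay fixed in these limits, and the system need
not be close to equilibrium.

\subsection{Thermostats as idealized heat baths}

A Langevin bath exerts a friction force and a random force, whose sizes
are tied together by the fluctuation--dissipation relation. It may seem
that neither force can disappear while the bath continues to absorb
heat. Suppose, however, that the bath acts very strongly, but only on
some components of the velocity. Net motion in these directions is then
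blocked, so the bath imposes a constraint, which in general is
nonholonomic. The blocked components do not tend to zero: they
fluctuate rapidly, with a Maxwellian distribution. The centrifugal
force of this motion has a nonzero mean, proportional to the
temperature. Work done against this mean force ends up in the bath as
heat. Since the force depends on position only, the limit dynamics is
deterministic and reversible.

In the Nos\'e--Hoover equations, the terms quadratic in the velocities
will turn out to be constraint forces. The term containing the
temperature will turn out to be the mean centrifugal force.

\subsection{A short history of the question}

The physical status of thermostats has been questioned repeatedly.
Rondoni and Cohen~\cite[Sec.~4.6]{RC00} point out that no reservoir
enters the derivation of the equations. Van Beijeren and
Dorfman~\cite{vBD00} give a model that produces entropy without
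contracting phase space, and regard steady contraction as an artifact
of Gaussian thermostats. Gallavotti~\cite{Gal09} reviews the question,
and the conjectures that deterministic thermostats are equivalent to
Hamiltonian or stochastic reservoirs.

The positive results known to us are of two kinds. The first concerns
the thermodynamic limit. Different deterministic thermostats are
compared with each other in~\cite{ES93,Rue00}. Gallavotti and
Presutti~\cite{GP10} prove that a Gaussian thermostat acting on a large
peripheral reservoir is equivalent to the Hamiltonian reservoir on
bounded time intervals. There the thermostatting force on each particle
tends to zero. As explained in~\cite{Gal09}, this mechanism cannot
apply to thermostats that act on the system itself, and steady states
pose a much harder problem. In results of the second kind, small noise
is added to a flow that already contains the thermostat, and the SRB
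measure is recovered as the noise is removed. See Kifer~\cite{Kif74}
for the general theory and Kurchan~\cite{Kur07} for this application.

Strong friction has a separate history in mechanics. At zero
temperature it realizes nonholonomic
constraints~\cite{Bre81,Kar81,Eld16}. At positive temperature,
Holmes-Cerfon~\cite{HC16} suggested that rolling constraints might come
with an entropic force that preserves Boltzmann statistics. The works
closest to ours are two recent ones. Jagla, Bloch and Rojo~\cite{JBR26}
observe that the slip velocity of a Chaplygin sleigh stays of thermal
size under strong friction, and show numerically that the noise at the
contact restores the second law. Hartmann, Neureither and
Sharma~\cite{HNS26} prove strong friction limits for Langevin dynamics
with coordinate constraints in Euclidean space. These are holonomic and
flat, so the mean centrifugal force vanishes. Neither work derives a
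thermostat.

\subsection{Outline and contributions}

Section~\ref{sec:setting} introduces the two classes of systems to be
compared. In Section~\ref{sec:sleigh} we show by a short calculation
that a sleigh whose skate is in contact with a heat bath is a
Nos\'e--Hoover thermostat. Section~\ref{sec:general} treats the general
limit, and Section~\ref{sec:realize} the converse problem of realizing
a given thermostat. Steady states are the subject of
Section~\ref{sec:steady}, which uses a large deviation estimate proved
in the appendix.

Let us be precise about the scope. The mechanical system is constructed
from the thermostat, and has finitely many extra angular coordinates.
We thus show that thermostats are exact limits of systems with genuine
heat baths. We do not claim that every reservoir acts as a thermostat,
nor do we address the equivalence conjectures in the thermodynamic
limit. All data are assumed smooth, configuration spaces are closed and
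connected, and Boltzmann's constant is one.

\section{Heat baths and thermostats}
\label{sec:setting}

Let $Q$ be a Riemannian manifold, whose metric is twice the kinetic
energy, and let $F$ be a force field on $Q$, not necessarily a
gradient. We denote by $X$ the vector field on $TQ$ given by Newton's
equations $\dot q=v$, $\nabla_t v=F(q)$. It preserves the Liouville
measure.

\begin{definition}
A \emph{Langevin system} consists of $(Q,F)$, an orthogonal splitting
into subbundles
\[
  TQ=\D\oplus\N,\qquad \N=\N_1\oplus\dots\oplus\N_r,
\]
and temperatures $T_1,\dots,T_r>0$. Bath number $j$ acts on $\N_j$ with
friction coefficient $1/\eps$, where $0<\eps\le1$.
\end{definition}

To spell this out, write $v=\xi+\eta$ with $\xi\in\D$ and $\eta\in\N$,
and put $x=(q,\xi)$. Let $(e_a)$ be a local orthonormal frame of $\N$
adapted to the splitting, let $\eta_a=\ip{v}{e_a}$, and set $T_a=T_j$
when $e_a\in\N_j$. The indices $a,b$ always refer to the frame, and $j$
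to a bath. The baths add the force
\begin{equation}\label{eq:bath}
  -\frac{\eta_a}{\eps}\,\dd t+\sqrt{2T_a/\eps}\;\dd W_a
\end{equation}
to the equation for $\dd\eta_a$, with independent Brownian motions
$W_a$. The process on $TQ$ thus has the generator
\begin{equation}\label{eq:generator}
  \G_\eps=X+\frac1\eps L,\qquad
  L=\sum_a\bigl(T_a\partial_a^2-\eta_a\partial_a\bigr),\qquad
  \partial_a=\frac{\partial}{\partial\eta_a},
\end{equation}
which does not depend on the frame. There is no explosion, since the
kinetic energy $H=\frac12|v|^2$ satisfies $\G_\eps H\le C_\eps(1+H)$.
If $F=-\grad V$ and all temperatures equal $T$, then the Gibbs density
$e^{-(H+V)/T}$ is stationary for every $\eps$.

As usual~\cite{Sek10}, the heat $\heat_j(t)$ received by bath $j$ is
minus the Stratonovich work of its force~\eqref{eq:bath}. Let $H_j$
denote the kinetic energy of the $\N_j$-component of $v$. The chain
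rule gives
\begin{equation}\label{eq:heat}
  \heat_j(t)+H_j(t)-H_j(0)=\int_0^t XH_j\,\dd s .
\end{equation}

We now turn to the deterministic side.

\begin{definition}\label{def:thermostat}
Let $M$ be a manifold with a smooth volume, and $A\to M$ a Euclidean
vector bundle. A \emph{quadratic thermostat} is a vector field $Y$ on
$A$ that in local orthonormal frames has the form
\begin{equation}\label{eq:thermostat}
  \dot q=\rho_q(\xi),\qquad \dot\xi=B_q(\xi,\xi)+f(q),\qquad
  \ip{B_q(\xi,\xi)}{\xi}=0,
\end{equation}
with $\rho_q$ linear and $B_q$ symmetric bilinear. Its
\emph{contraction vector} is the section $h$ of $A$ defined by
$-\dv Y=\ip{h}{\xi}$.
\end{definition}

The divergence is taken with respect to the volume of $M$ times the
Lebesgue measure of the fibers. The form~\eqref{eq:thermostat} is
preserved by changes of orthonormal frame, under which $\rho$ and $f$
are tensors.

The \emph{Nos\'e--Hoover thermostat} on $M=\Tor^n$, with force $G$, is
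\begin{equation}\label{eq:NH}
  \dot q=p,\qquad \dot p=G(q)-\zeta p,\qquad
  \mu\dot\zeta=|p|^2-nT .
\end{equation}
Here $\xi=(p,\zeta)$ and $|\xi|^2=|p|^2+\mu\zeta^2$. We have
$\ip{h}{\xi}=n\zeta$, and therefore
\begin{equation}\label{eq:true-force}
  \ip{f+Th}{\xi}=\ip{G}{\dot q}.
\end{equation}
Nos\'e--Hoover chains~\cite{MKT92} and the configurational thermostat
of~\cite{BT05} are of the form~\eqref{eq:thermostat} too, as are
systems with several such thermostats at different temperatures.

The \emph{Gaussian isokinetic thermostat} on a Riemannian manifold $M$
of dimension $n\ge2$ is given by $\dot q=\xi$ and
$\nabla_t\xi=G-\ip{G}{\xi}\xi/|\xi|^2$ on the energy level
$|\xi|^2=(n-1)T$. With $E=G/((n-1)T)$, it is the restriction to this
level of
\begin{equation}\label{eq:Gauss}
  \dot q=\xi,\qquad \nabla_t\xi=|\xi|^2E-\ip{E}{\xi}\,\xi ,
\end{equation}
see~\cite{PW08}. This is a quadratic thermostat on $A=TM$ with $f=0$
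and $h=(n-1)E$, so~\eqref{eq:true-force} holds again. The speed $|\xi|$
is conserved, and the flows at different nonzero speeds agree up to a
constant change of time.

\section{The sleigh with a warm skate}
\label{sec:sleigh}

The Chaplygin sleigh is a planar rigid body of mass $m$ and central
moment of inertia $I$. It carries a skate that points towards the
center of mass, at a distance $d>0$ from it. We make the plane periodic
and let a potential $V(\varphi)$ act on the heading angle $\varphi$.
Let $u$ and $w$ be the velocities of the skate along and across its
blade, and let a bath at temperature $T$ act on $w$.

Put $J=I+md^2$. As in~\cite{Eld16}, the variable
$\psi=\dot\varphi+mdw/J$ diagonalizes the kinetic energy:
\[
  H=\frac12mu^2+\frac12J\psi^2+\frac12\frac{mI}{J}w^2 .
\]
The bath force does not appear in the equations for $u$ and $\psi$,
which are
\[
  \dot u=w\dot\varphi+d\,\dot\varphi^2,\qquad
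  J\dot\psi=-V'(\varphi)-md\,u\dot\varphi,\qquad
  \dot\varphi=\psi-\frac{md}{J}w .
\]
Under strong friction, $w$ is a fast Gaussian variable with mean zero
and variance $TJ/(mI)$. Averaging over it, as Theorem~\ref{thm:limit}
below will allow us to do, gives
\[
  \dot u=d\,\psi^2-\frac{d\,T}{J},\qquad
  J\dot\psi=-V'(\varphi)-md\,u\psi,\qquad \dot\varphi=\psi .
\]
In terms of $p=J\psi$, $\zeta=mdu/J$ and $\mu=J^2/(md^2)$, these
equations read
\[
  \dot\varphi=\frac pJ,\qquad \dot p=-V'(\varphi)-\zeta p,\qquad
  \mu\dot\zeta=\frac{p^2}{J}-T .
\]
This is exactly the Nos\'e--Hoover thermostat for a particle of mass
$J$. The thermostat variable is proportional to the forward speed of
the sleigh, and $T$ is the temperature of the bath.

\section{The general theory}
\label{sec:general}

Consider any Langevin system, and let $P$ be the orthogonal projection
onto $\D$. The second fundamental form of $\N$ and the mean curvature
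vectors of the $\N_j$ are
\[
  S_{ab}=\tfrac12P\bigl(\nabla_{e_a}e_b+\nabla_{e_b}e_a\bigr),\qquad
  h_j=\sum_{e_a\in\N_j}S_{aa}.
\]
The $h_j$ are globally defined sections of $\D$. Let $Y_0$ be the
vector field on $\D$ given by
\begin{equation}\label{eq:limit}
  \dot q=\xi,\qquad P\nabla_t\xi=PF-\sum_jT_jh_j .
\end{equation}
Without the last sum, these are the Lagrange--d'Alembert equations for
the constraint $\D$.

\begin{theorem}\label{thm:limit}
The vector field $Y_0$ is a quadratic thermostat on $\D$, with
contraction vector $h_1+\dots+h_r$ for the Riemannian volume of $Q$.

Fix $t_1>0$ and a compact set of initial conditions in $TQ$. Let $x(t)$
be the $\D$-component of the process~\eqref{eq:generator}, let
$\bar x(t)=(\bar q(t),\bar\xi(t))$ be the solution of~\eqref{eq:limit}
with $\bar x(0)=x(0)$, and set
\[
  \Delta(t)=\operatorname{dist}\bigl(x(t),\bar x(t)\bigr)+\sum_j
  \Bigl|\heat_j(t)+H_j(t)-H_j(0)-T_j\int_0^t\ip{h_j}{\bar\xi}\,\dd s\Bigr| .
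\]
Then $\Ex\sup_{t\le t_1}\min\bigl(1,\Delta(t)^2\bigr)\le C\eps$.
\end{theorem}

In particular,
\[
  \sum_j\frac{\heat_j(t)+H_j(t)-H_j(0)}{T_j}
  \longrightarrow-\int_0^t\dv Y_0\bigl(\bar x(s)\bigr)\,\dd s
\]
in probability. That is, phase space contraction is the Clausius
entropy flow into the baths, up to a boundary term that records the
thermal energy of the blocked velocities.

The proof combines the splitting of the equations of motion in an
orthogonal frame, as used at zero temperature in~\cite{Eld16}, with the
corrector method of stochastic averaging~\cite{PSV77}.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Projecting $\nabla_t(\xi+\sum\eta_ae_a)=F$ onto $\D$, and
differentiating $\eta_a=\ip{v}{e_a}$, we find that along $X$
\begin{align*}
  P\nabla_t\xi&=PF-\sum_a\eta_aP\nabla_\xi e_a-\sum_{a,b}\eta_a\eta_bS_{ab},\\
  \dot\eta_a&=\Gamma_a:=\ip{F}{e_a}+\ip{v}{\nabla_ve_a}.
\end{align*}
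Put $\eta_{ab}=\eta_a\eta_b-T_a\delta_{ab}$, so that $L\eta_a=-\eta_a$
and $L\eta_{ab}=-2\eta_{ab}$. Then
\begin{equation}\label{eq:X}
  X=Y_0+\sum_a\eta_aY_a+\sum_{a,b}\eta_{ab}Y_{ab}+\sum_a\Gamma_a\partial_a ,
\end{equation}
with the vector fields on $\D$
\[
  Y_a=\hor(e_a)-\ver(P\nabla_\xi e_a),\qquad Y_{ab}=-\ver(S_{ab}).
\]
Here $\hor$ and $\ver$ are the horizontal and vertical lifts for the
connection $P\nabla$ on $\D$. This connection is metric, so $Y_0$ is a
quadratic thermostat.

For a function $g(x,\eta)$, let $\overline g(x)$ be its average over
the centered Gaussian measure $\gamma$ with covariance
$T_a\delta_{ab}$. Since $\ip{e_a}{\nabla e_a}=0$, we have
$\partial_a\Gamma_a=\ip{v}{\nabla_{e_a}e_a}$. Hence, using Gaussian
integration by parts for the second identity,
\[
  \overline{\partial_a\Gamma_a}=\ip{S_{aa}}{\xi},\qquad
  \overline{\eta_a\Gamma_a}=T_a\ip{S_{aa}}{\xi}.
\]
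The Liouville measure is the volume of $\D$ times $\dd\eta$. Averaging
$\dv X=0$ and $XH_j=\sum_{e_a\in\N_j}\eta_a\Gamma_a$ therefore gives
\begin{equation}\label{eq:averages}
  -\dv Y_0=\sum_j\ip{h_j}{\xi},\qquad
  \overline{XH_j}=T_j\ip{h_j}{\xi}.
\end{equation}
This proves the first claim.

For the second we may assume $\eps$ small. Choose $R$ such that
$|\bar\xi(t)|\le R-1$ for $t\le t_1$, and let $\tau$ be the minimum of
$t_1$ and the first time at which $|\xi|=R$. The terms of
$\sum\eta_a\Gamma_a$ that are cubic in $\eta$ cancel, because
$\ip{e_b}{\nabla e_a}$ is skew in $a,b$. Thus
$|X|\eta|^2|\le C(1+|\eta|^2)$ for $|\xi|\le R$. For each integer
$m\ge1$ and small $\eps$, it follows that
$\G_\eps|\eta|^{2m}\le\eps^{-1}(C_m-|\eta|^{2m})$ in this region.
It\^o's formula and Doob's inequality yield, in turn,
\begin{equation}\label{eq:moments}
  \Ex\int_0^\tau|\eta|^{2m}\,\dd t\le C_m,\qquad
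  \Ex\sup_{t\le\tau}|\eta|^{2m}\le \frac{C_m}{\eps}.
\end{equation}

Let $g$ be a smooth function on $TQ$ that is polynomial in $\eta$.
Expanding in Hermite polynomials, we find a unique function $g_1$ of
the same kind with $Lg_1=\overline g-g$ and $\overline{g_1}=0$. By
It\^o's formula,
\[
  \int_0^t(g-\overline g)\,\dd s
  =-\eps\bigl[g_1\bigr]_0^t+\eps\int_0^tXg_1\,\dd s+\mathcal M_t ,
\]
where the local martingale $\mathcal M$ has quadratic variation
$2\eps\int_0^t\sum T_a(\partial_ag_1)^2\dd s$. So~\eqref{eq:moments}
gives
\begin{equation}\label{eq:averaging}
  \Ex\sup_{t\le\tau}\Bigl|\int_0^t(g-\overline g)\,\dd s\Bigr|^2\le C\eps .
\end{equation}

Embed $\D$ properly in a Euclidean space. Each coordinate $x^i$
satisfies $\dot x^i=Xx^i$ along the process, and
$\overline{Xx^i}=Y_0x^i$. Applying~\eqref{eq:averaging} to $g=Xx^i$ and
using Gronwall's inequality, we get
$\Ex\sup_{t\le\tau}|x-\bar x|^2\le C\eps$. In particular, the event
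$\tau<t_1$ has probability $\Oh(\eps)$. The estimate for the heat
follows from~\eqref{eq:heat}, \eqref{eq:averages}
and~\eqref{eq:averaging} with $g=XH_j$.
\end{proof}

\section{Realizing a given thermostat}
\label{sec:realize}

We now prove the converse: every quadratic thermostat occurs, and its
contraction can be shared among the baths in any prescribed way. For
later use we also introduce the quadratic forms
\[
  p_a(\xi)=-\ip{\xi}{\nabla_\xi e_a},\qquad \xi\in\D .
\]
Along a curve tangent to $\D$, they are the components of $\nabla_t\xi$
in $\N$.

\begin{theorem}\label{thm:realize}
Let $Y$ be a quadratic thermostat on $A\to M$. Choose temperatures
$T_1,\dots,T_r>0$, and any decomposition $h=h_1+\dots+h_r$ of its
contraction vector into sections of $A$.
\begin{enumerate}
\item There are a torus $\Tor$, a metric and a splitting on
  $Q=M\times\Tor$, and an isometry of $\D$ with the pullback of $A$,
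  such that $\N_j$ has mean curvature $h_j$. For every force with
  $PF=f+\sum T_jh_j$, the limit vector field $Y_0$ projects to $Y$.
\item Suppose that $A=TM$, that $\rho$ is the identity, and that $M$
  carries its Riemannian volume. Then the construction can be made
  $\Tor$-invariant, with a global invariant adapted frame $(e_a)$, and
  such that at every point
  \begin{equation}\label{eq:nondeg}
    \sum_ap_a(\xi)^2>0\ \text{ for }\xi\ne0,\qquad
    \text{and the }S_{ab}\text{ span }\D .
  \end{equation}
\end{enumerate}
\end{theorem}

Thus, up to forgetting angles, the strong friction limits of Langevin
systems are precisely the quadratic thermostats. For~\eqref{eq:NH}
and~\eqref{eq:Gauss} with a single bath at temperature $T$,
formula~\eqref{eq:true-force} shows that we can take for $F$ the
pullback of $G$, viewed as a one-form. The only external force is then
the one already present in the thermostatted equations.

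\begin{proof}
\emph{Making $\rho$ injective.} This step is skipped in case~(2).
Choose a fiberwise linear injection $\iota\colon A\to\R^l$ with
$l>\operatorname{rank}A$, replace $M$ by $M\times\Tor^l$, and let the
new angles move with velocity $\iota(\xi)$. The extended vector field
projects to $Y$ and has the same divergence. Now $A$ is a proper
subbundle of $TM$. We extend its metric to $TM$, and scale the metric
on $A^\perp$ so that the Riemannian volume is the given one.

In either case, the thermostat now has the form
\begin{equation}\label{eq:covariant}
  \dot q=\xi\in A,\qquad P_A\nabla_t\xi=B(\xi,\xi)+f,
\end{equation}
where $P_A$ is the orthogonal projection, and $B$ is a symmetric tensor
with $\ip{B(\xi,\xi)}{\xi}=0$.

\emph{Producing $B$ as a constraint force.} We shall write $B$ as a
pairing of momentum and curvature, the form that it takes in Chaplygin
systems~\cite{Koi92}. Polarization gives
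$\ip{B(\xi,\xi)}{w}+2\ip{B(\xi,w)}{\xi}=0$. Hence the section
\[
  C(u;\xi,w)=\tfrac23\bigl(\ip{B(u,\xi)}{w}-\ip{B(u,w)}{\xi}\bigr)
\]
of $A^*\otimes\Lambda^2A^*$ satisfies
$C(\xi;\xi,w)=\ip{B(\xi,\xi)}{w}$. Let $(y_1,\dots,y_d)$ be an
embedding of $M$ in $\R^d$, and let $\Theta_\alpha$ run through the
one-forms $y_i\,\dd y_{i'}$. The $\dd\Theta_\alpha$ span $\Lambda^2A^*$
at every point. So there are smooth sections $J_\alpha$ of $A$ with
\begin{equation}\label{eq:JK}
  \ip{B(\xi,\xi)}{w}=\sum_\alpha\ip{J_\alpha}{\xi}\,\dd\Theta_\alpha(\xi,w),
  \qquad \xi,w\in A .
\end{equation}
In case~(2) we add to the list the pairs
$(\Theta_\alpha,J_\alpha)=(0,\grad y_i)$ for $0\le i\le d$, where
$y_0=\frac12(y_1^2+\dots+y_d^2)$. This does not affect~\eqref{eq:JK}.

Introduce an angle $\vartheta_\alpha$ for each pair, and put
$\sigma_\alpha=\dd\vartheta_\alpha-\Theta_\alpha$. For a velocity
$v=(\dot q,\dot\vartheta)$ define
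\begin{equation}\label{eq:metric}
  |v|^2=\Bigl|\dot q+\sum_\alpha\sigma_\alpha(v)J_\alpha\Bigr|^2
        +\sum_\alpha\sigma_\alpha(v)^2,\qquad
  \D=\{\dot q\in A,\ \sigma_\alpha(v)=0\text{ for all }\alpha\}.
\end{equation}
The map $v\mapsto\dot q$ is a fiberwise isometry from $\D$ to $A$. The
substitutions in~\eqref{eq:metric} have determinant one, so the
Riemannian volume is that of $M$ times $\dd\vartheta$.

Take a curve tangent to $\D$, and a compactly supported variation field
$w$ with values in $\D$. The first variation of $\sigma_\alpha(v)$ is
$\dd\sigma_\alpha(w,v)=\dd\Theta_\alpha(\dot q,w)$, while
\[
  \tfrac12|v|^2=\tfrac12|\dot q|^2
  +\sum_\alpha\sigma_\alpha(v)\ip{J_\alpha}{\dot q}+\Oh(|\sigma(v)|^2).
\]
We compute the first variation of $\int\frac12|v|^2\dd t$ from both
sides of this equation. By~\eqref{eq:JK}, the result is
\[
  P\nabla_tv=P_A\nabla_t\dot q-B(\dot q,\dot q).
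\]
Thus~\eqref{eq:limit} consists of
$\dot\vartheta_\alpha=\Theta_\alpha(\xi)$ together
with~\eqref{eq:covariant}, in which $f$ is replaced by the right-hand
side of the second equation in~\eqref{eq:limit}. Neither that force nor
the equations for the angles contribute to the divergence. By
Theorem~\ref{thm:limit}, the mean curvature of $\D^\perp$ is therefore
$h$. For the moment we assign all of $\D^\perp$ to the first bath.

\emph{Sharing the mean curvature.} Given functions $u$ and $\theta$ on
$M$, add two more angles, orthogonal to everything so far, with metric
$e^{2u}\dd\phi_1^2+e^{-2u}\dd\phi_2^2$. This is a warped product, so
covariant derivatives of the previous vector fields are unchanged. The
new unit vectors $n_1=e^{-u}\partial_{\phi_1}$ and
$n_2=e^{u}\partial_{\phi_2}$ satisfy
\[
  \nabla_{n_1}n_1=-\grad u,\qquad \nabla_{n_2}n_2=\grad u,\qquad
  \nabla_{n_1}n_2=\nabla_{n_2}n_1=0 .
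\]
We add to the frame of $\N$ the vectors
$e_+=\cos\theta\,n_1+\sin\theta\,n_2$ and
$e_-=-\sin\theta\,n_1+\cos\theta\,n_2$. Then
\begin{equation}\label{eq:block}
  \ip{S_{\pm\pm}}{\xi}=\mp\cos2\theta\;\dd u(\xi),\qquad
  \ip{S_{+-}}{\xi}=\sin2\theta\;\dd u(\xi).
\end{equation}
Assigning $e_+$ to bath $1$ and $e_-$ to bath $j$ transfers the mean
curvature $\cos2\theta\,\dd u$ from the former to the latter. Any
section of $A^*$ can be written as $\sum_ig_i\,\dd(\Lambda y_i)$ with
smooth $|g_i|<1$, if the constant $\Lambda$ is large. So finitely many
transfers give bath $j$ the mean curvature $h_j$ for every $j\ge2$, and
leave $h_1$ for the first bath. This proves~(1).

\emph{Nondegeneracy.} In case~(2) all data are invariant under
translation of the angles. The vectors $e_\alpha$ with
$\dot q=-J_\alpha$ and $\sigma_\beta(e_\alpha)=\delta_{\alpha\beta}$,
together with the $e_\pm$, form a global orthonormal frame of $\N$. We
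add further pairs of angles with $\theta=\pi/4$ and $u=y_1,\dots,y_d$,
all assigned to the first bath. By~\eqref{eq:block}, the $h_j$ do not
change and the $S_{ab}$ now span $\D$.

Finally, suppose that $p_a(\xi)=0$ for all $a$. Consider the curve
tangent to $\D$ with $P\nabla_tv=0$ and $v(0)=\xi$. Then $\nabla_tv=0$
at $t=0$. Each $\partial_{\vartheta_\alpha}$ is a Killing field, so
$\ip{v}{\partial_{\vartheta_\alpha}}=\ip{\dot q}{J_\alpha}$ has zero
derivative at $t=0$. For the pairs $(0,\grad y_i)$ this says that
$\ddot y_0=\ddot y_1=\dots=\ddot y_d=0$. But
$\ddot y_0=\sum_{i\ge1}(\dot y_i^2+y_i\ddot y_i)$, so $\xi=0$.
\end{proof}

\section{Beyond finite times: steady states}
\label{sec:steady}

Theorem~\ref{thm:limit} says nothing about steady states, for which
time is sent to infinity before the friction. We now take the limits in
that order for the Gaussian thermostat~\eqref{eq:Gauss}.

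Let $\varphi_t$ be its flow on the unit sphere bundle $SM$. We assume
that $\varphi_t$ is a transitive Anosov flow, which is the setting of
the chaotic hypothesis of Gallavotti and Cohen~\cite{GC95}. By
structural stability this holds, for instance, when $M$ has negative
curvature and $E$ is $C^1$-small. Let $\nu$ be the SRB measure, and
$\lambda_i$ its Lyapunov exponents. The mean contraction rate at unit
speed is
\[
  \sigma_+=(n-1)\int_{SM}\ip{E}{z}\,\dd\nu(z)=-\sum_i\lambda_i .
\]

Choose temperatures $T_j$ and vector fields $h_j$ with
$\sum h_j=(n-1)E$. Consider the Langevin system of
Theorem~\ref{thm:realize}(2), where $F$ is the pullback of the one-form
dual to $\sum T_jh_j$. After dividing out the torus, it is a diffusion
in the variables $(x,\eta)\in TM\times\R^k$. We identify the complement
of the zero section in $TM$ with $(0,\infty)\times SM$, by means of
$K=\frac12|\xi|^2$ and $z=(q,\xi/|\xi|)$.

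\begin{theorem}\label{thm:steady}
For every $\eps\in(0,1]$ this system has a stationary probability
measure, and every such measure has a smooth density. For any choice of
stationary measures $\mu_\eps$, the following holds as $\eps\to0$.
\begin{enumerate}
\item The $\mu_\eps$ converge, weakly and with all moments, to
  $\mathfrak m(\dd K)\,\nu(\dd z)\,\gamma(\dd\eta)$. Here
  \begin{equation}\label{eq:speed}
    \mathfrak m(\dd K)=\mathrm{const}\cdot
    K^{\alpha-1}(K+K_0)^{\beta}e^{-K/T_*}\,\dd K
  \end{equation}
  for constants $\alpha,K_0>0$, $\beta\in\R$ and
  $T_*\in[\min T_j,\max T_j]$ that depend only on the system.
\item Let $\bar c=\int\sqrt{2K}\,\dd\mathfrak m$ be the mean speed. The
  stationary heat currents $\mathcal J_j=\Ex\,\heat_j(t)/t$ satisfy
  \[
    \mathcal J_j\to\bar c\,T_j\int\ip{h_j}{z}\,\dd\nu,\qquad
    \sum_j\frac{\mathcal J_j}{T_j}\to\bar c\,\sigma_+ .
  \]
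\end{enumerate}
\end{theorem}

The speed only sets the unit of time in~\eqref{eq:Gauss}. It cannot be
expected to be deterministic: for one bath and a gradient field $E$,
the Gibbs measure is stationary, so that $\mathfrak m$ is Maxwellian.

On an oriented surface, $\sigma_+>0$ unless $E$ is a
gradient~\cite{DP07}. In that case $\nu$ is singular. Indeed, it would
otherwise be absolutely continuous by ergodicity, and Pesin's formula
in both time directions would give $\sigma_+=0$. Smooth steady states
at a fixed positive temperature then converge to a singular measure.
This can even happen with no external force. For two baths with
$T_1<T_2$, the choice
\[
  h_1=\frac{T_2}{T_2-T_1}(n-1)E,\qquad h_2=-\frac{T_1}{T_2-T_1}(n-1)E
\]
gives $F=0$. The system is a free particle between two baths, and the
heat current through it tends to
$\bar c\,\sigma_+T_1T_2/(T_2-T_1)>0$.

The classical stochastic stability theory does not apply directly to
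Theorem~\ref{thm:steady}. The variable $x$ is not Markovian, its
velocity differs from $Y_0$ by terms of order one, and the limit flow
does not confine the speed. We need three estimates, which we prove
first.

\subsection{Uniform moments}

Since $PF=\sum T_jh_j$, we have $Y_0K=0$. Put
$s_{ab}=-\ip{S_{ab}}{\xi}$. By~\eqref{eq:X},
\[
  XK=\sum_ap_a\eta_a+\sum_{a,b}s_{ab}\eta_{ab}=-Lu,\qquad\text{where}\quad
  u=\sum_ap_a\eta_a+\frac12\sum_{a,b}s_{ab}\eta_{ab}.
\]
For any smooth function $\phi$ we therefore have the exact identity
\begin{equation}\label{eq:corrector}
  \G_\eps\bigl(\eps^{-1}\phi(K)+\phi'(K)u\bigr)=X\bigl(\phi'(K)u\bigr).
\end{equation}
In the next proof, the corrector $u$ also plays the part of the cross
term in a hypocoercive Lyapunov function, cf.~\cite{Vil09}.

\begin{lemma}\label{lem:moments}
Stationary measures exist. For each $m$, the integral
$\int|v|^m\dd\mu_\eps$ is bounded uniformly over $\eps\in(0,1]$ and all
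stationary measures $\mu_\eps$.
\end{lemma}

\begin{proof}
The function $u$ is a cubic polynomial in $v$, and $X$ raises the
degree in $v$ by at most one. So for an integer $m\ge0$, the polynomial
$X(K^mu)$ has degree at most $2m+4$. On $\eta=0$ we have
$\Gamma_a=\ip{F}{e_a}-p_a$ and $\partial_au=p_a$, and $u$ is linear in
$\xi$. Hence the homogeneous part of degree $2m+4$ restricts there to
$-K^m\sum p_a^2$. This is negative for $\xi\neq0$
by~\eqref{eq:nondeg}. By homogeneity and compactness of the unit sphere
bundle, there are $\Lambda,c>0$ such that
\[
  X(K^mu)-\Lambda H^{m+1}|\eta|^2\le-2c|v|^{2m+4}+C(1+|v|^{2m+3}).
\]
On the other hand, $XH=\ip{F}{v}$, so that uniformly in $\eps\le1$
\[
  \G_\eps\Bigl(\frac{\eps H^{m+2}}{m+2}\Bigr)
  =-H^{m+1}|\eta|^2+\Oh(1+|v|^{2m+3}).
\]
By~\eqref{eq:corrector}, the function
\[
  \mathcal W=\frac{\Lambda\eps H^{m+2}}{m+2}+\frac{K^{m+1}}{(m+1)\eps}+K^mu
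\]
satisfies $\G_\eps\mathcal W\le C-c|v|^{2m+4}$, with constants
independent of $\eps$. For fixed $\eps$ it is proper and bounded below.
Dynkin's formula then gives
\[
  \limsup_{t\to\infty}\frac1t\int_0^t\Ex|v(s)|^{2m+4}\,\dd s\le C/c
\]
for every initial condition. Existence follows by the
Krylov--Bogolyubov argument. For the moment bound, truncate
$|v|^{2m+4}$ at a finite level, integrate over the initial condition
with respect to $\mu_\eps$, apply Fatou's lemma, and remove the
truncation.
\end{proof}

In particular, $\int\G_\eps g\,\dd\mu_\eps=0$ whenever $g$ and its
first two derivatives grow at most polynomially in $v$.

\subsection{A polynomial bound on the density}

We use H\"ormander's inequality in the following
form~\cite[Sec.~3--5]{Hor67}. Suppose that the vector fields
$X,\partial_1,\dots,\partial_k$ and their iterated brackets span every
tangent space. Put
$\|g\|_*^2=\|g\|_2^2+\sum\|\partial_ag\|_2^2$, and let $\|\cdot\|_*'$
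be the dual norm. Then for each compact set there are $s,C>0$ such that
\begin{equation}\label{eq:Hormander}
  \|g\|_{H^s}\le C\bigl(\|g\|_*+\|Xg\|_*'\bigr)
\end{equation}
for all smooth $g$ supported in that set. See~\cite{BL21} for related
quantitative uses of this inequality.

\begin{lemma}\label{lem:density}
Each $\mu_\eps$ has a smooth density $\varrho_\eps$. For every compact
set $\mathcal K\subset TM\times\R^k$ there is a constant $C$ with
$\|\varrho_\eps\|_{L^2(\mathcal K)}\le C\eps^{-C}$.
\end{lemma}

\begin{proof}
Modulo the $\partial_a$, we have
$[\partial_a,[\partial_b,X]]=2Y_{ab}$. By~\eqref{eq:nondeg}, these
fields span the $\xi$-directions. Their brackets with $X$ project to
the vectors $-2S_{ab}$ on $M$, and so span the remaining directions.
Thus the bracket condition holds, and it still holds after adding
$-\eps^{-1}\sum\eta_a\partial_a$ to $X$. By H\"ormander's theorem,
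$\varrho=\varrho_\eps$ is smooth. It solves
\begin{equation}\label{eq:FP}
  \eps X\varrho=\sum_a\partial_a\bigl(T_a\partial_a\varrho+\eta_a\varrho\bigr).
\end{equation}

Let $0\le\zeta\le1$ be a smooth, compactly supported function that
equals one on $\mathcal K$. Put $\chi=\zeta^l$, with $l\ge2$ to be
chosen. Multiplying~\eqref{eq:FP} by $\chi^2\varrho$ and integrating by
parts gives
\[
  \sum_aT_a\|\partial_a(\chi\varrho)\|_2^2
  =\int\varrho^2\Bigl(\eps\chi X\chi+\frac k2\chi^2
   +\sum_a\bigl(T_a(\partial_a\chi)^2-\eta_a\chi\,\partial_a\chi\bigr)\Bigr).
\]
So $\|\chi\varrho\|_*\le C\|\zeta^{l-2}\varrho\|_2$. Next we
use~\eqref{eq:FP} together with
\[
  \chi\,\partial_a^2\varrho
  =\partial_a\bigl(\partial_a(\chi\varrho)-2\varrho\,\partial_a\chi\bigr)
   +\varrho\,\partial_a^2\chi
\]
to obtain
$\|X(\chi\varrho)\|_*'\le C\eps^{-1}\|\zeta^{l-2}\varrho\|_2$.
By~\eqref{eq:Hormander} and the Sobolev inequality, there is a $p>2$,
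independent of $l$, such that
\[
  \|\zeta^l\varrho\|_p\le C\eps^{-1}\|\zeta^{l-2}\varrho\|_2 .
\]
Define $\theta\in(0,1)$ by $\frac12=\theta+\frac{1-\theta}p$, and take
$l\ge2/\theta$. Then
$\zeta^{l-2}\varrho\le(\zeta^l\varrho)^{1-\theta}\varrho^\theta$. Since
$\|\varrho\|_1=1$, H\"older's inequality gives
$\|\zeta^{l-2}\varrho\|_2\le\|\zeta^l\varrho\|_p^{1-\theta}$. Hence
$\|\zeta^l\varrho\|_p\le(C/\eps)^{1/\theta}$.
\end{proof}

\subsection{Averaging for a fixed noise path}

Because the frame is global, the noise is additive, and we can subtract
it. Let $\omega$ be the Ornstein--Uhlenbeck process
\[
  \dd\omega_a=-\frac{\omega_a}{\eps}\,\dd t+\sqrt{2T_a/\eps}\;\dd W_a,
  \qquad\omega(0)=\eta(0),
\]
and define $w$ by $\eta=\omega+\sqrt\eps\,w$. For a given path
$\omega$, the pair $(x,w)$ solves an ordinary differential equation,
with $w(0)=0$. Note that $\omega$ does not depend on $x(0)$. Let
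$\Phi_t$ be the flow of $Y_0$, and put $\ell=\lceil(\log\eps)^2\rceil$.

\begin{lemma}\label{lem:pathwise}
Fix $R>0$. There is a set of \emph{good} paths $\omega$, whose
probability tends to one as $\eps\to0$ uniformly for $|\eta(0)|\le R$,
with the following property. For a good path and each integer
$0\le i<\ell$, the solution map for $(x,w)$ from time $i$ to time $i+1$
is $\Oh(\eps^{1/4})$-close to
\[
  (x,w)\mapsto(\Phi_1(x),0)
\]
in the $C^1$ norm on $\{|\xi|\le R,\ |w|\le1\}$. The implied constant
depends only on $R$ and the system.
\end{lemma}

\begin{proof}
Put $I_a(t)=\int_0^t\omega_a\,\dd s$ and
$I_{ab}(t)=\int_0^t(\omega_a\omega_b-T_a\delta_{ab})\,\dd s$. We call
$\omega$ good if
\[
  |\omega(t)|\le\eps^{-1/12}\quad\text{and}\quad
  |I_a(t)|,\,|I_{ab}(t)|\le\eps^{5/12}\qquad\text{for }t\le\ell .
\]
As in~\eqref{eq:moments}, we have
$\Ex\sup_{t\le\ell}|\omega|^{14}\le C\ell/\eps$. So the first condition
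fails with probability $\Oh(\ell\eps^{1/6})$. By It\^o's formula,
$I_a+\eps[\omega_a]_0^t$ and
$I_{ab}+\frac\eps2[\omega_a\omega_b]_0^t$ are martingales with variance
$\Oh(\eps t)$. Doob's inequality then gives the same bound for the
second condition.

Now fix a good path. Embed $TM$ properly in a Euclidean space, and
extend the coefficients in~\eqref{eq:X} from $\{|\xi|\le R+1\}$ to
smooth functions of $x$ with compact support. Write
$\mathcal Y(x,\eta)=Y_0+\sum\eta_aY_a+\sum\eta_{ab}Y_{ab}$. The
equations are
\[
  \dot x=\mathcal Y(x,\omega+\sqrt\eps\,w),\qquad
  \eps\dot w=-w+\sqrt\eps\,\Gamma(x,\omega+\sqrt\eps\,w).
\]
Let $U_t=\sum I_a(t)Y_a+\sum I_{ab}(t)Y_{ab}$, and change variables to
$\tilde x=x-U_t(x)$. This map is $\Oh(\eps^{5/12})$-close to the
identity in $C^2$, and
\[
  \dot{\tilde x}=Y_0(x)
  +\bigl[\mathcal Y(x,\omega+\sqrt\eps\,w)-\mathcal Y(x,\omega)\bigr]
  -DU_t(x)\,\mathcal Y(x,\omega+\sqrt\eps\,w).
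\]
Both $\mathcal Y$ and $\Gamma$ are at most quadratic in $\eta$. Hence
\[
  \dot{\tilde x}=Y_0(\tilde x)+r_1(t,\tilde x,w),\qquad
  \eps\dot w=-w+r_2(t,\tilde x,w),
\]
where $r_1,r_2$ and their first derivatives in $(\tilde x,w)$ are
$\Oh(\eps^{1/4})$ for $|w|\le1$ and $t\le\ell$. The ball $|w|\le1$ is
forward invariant for small $\eps$, and
\[
  w(t)=e^{-(t-i)/\eps}w(i)+\frac1\eps\int_i^te^{-(t-s)/\eps}\,r_2\,\dd s .
\]
The kernel here has integral at most one. Gronwall's inequality,
applied to the equations and to their variational equations on
$[i,i+1]$, gives the claimed closeness in the variables $(\tilde x,w)$,
and hence in $(x,w)$. It also shows that solutions starting in
$\{|\xi|\le R\}$ stay in $\{|\xi|\le R+1\}$ during this interval, so the
extension plays no role.
\end{proof}

\subsection{Identifying the limit}

The idea is now the following. By Lemma~\ref{lem:pathwise} and
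hyperbolicity, the initial conditions that do not follow SRB statistics
up to time $\ell$ have volume smaller than any power of $\eps$. By
Lemma~\ref{lem:density}, the stationary measure of such a set tends to
zero.

\begin{proof}[Proof of Theorem~\ref{thm:steady}]
Existence and smoothness were shown above. By Lemma~\ref{lem:moments},
it suffices to identify the limit $\mu_0$ of a weakly convergent
sequence $\mu_\eps$ with $\eps\to0$, and all moments converge along
such a sequence.

\emph{The fast variables.} Let $g$ be a function in $C_c^\infty(TM)$
times a nonconstant Hermite polynomial in $\eta$. Then $Lg$ is a
nonzero multiple of $g$, and
$\int Lg\,\dd\mu_\eps=-\eps\int Xg\,\dd\mu_\eps\to0$. Since $\gamma$ is
determined by its moments, $\mu_0=\bar\mu\otimes\gamma$ for a
probability measure $\bar\mu$ on $TM$. For $g\in C_c^\infty(TM)$ we
have $\int Xg\,\dd\mu_\eps=0$, and so $\int Y_0g\,\dd\bar\mu=0$. Away
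from the zero section we may replace $g$ by $g/|\xi|$. This shows that
$\bar\mu$ is invariant there under $(K,z)\mapsto(K,\varphi_t(z))$.

\emph{Position and direction.} Let $g\in C^\infty(SM)$ with
$\int g\,\dd\nu=0$, and write $c=|\xi|$ for the speed. We claim that
\begin{equation}\label{eq:claim}
  \int\psi(c)\,g(z)\,\dd\bar\mu=0
  \qquad\text{for all }0\le\psi\in C_c\bigl((0,\infty)\bigr).
\end{equation}
Fix $\theta>0$ and a speed $c_*>0$. Apply Lemma~\ref{lem:LD} of the
appendix to the flow $\varphi_{c_*t}$ and to the projection
$\Pi(\tilde c,w)=(\tilde c,0)$ of $\R\times\R^k$. It provides constants
$\delta$ and $\kappa$ for the function
$\hat g=\int_0^1g\circ\varphi_{c_*t}\,\dd t$.

For $0<\lambda<c_*/2$ we use the coordinates $z$ and $y=(\tilde c,w)$,
where $c=c_*+\lambda\tilde c$. In these coordinates, the map
$(x,w)\mapsto(\Phi_1(x),0)$ is
\[
  (z,y)\mapsto\bigl(\varphi_{c_*+\lambda\tilde c}(z),\Pi y\bigr).
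\]
Fix $\lambda$ so small that, for $|y|<1$, this map is $\delta/2$-close
in $C^1$ to $\varphi_{c_*}\times\Pi$. Suppose first that $\psi$ is
supported in $|c-c_*|<\lambda/2$, and take any $R>2c_*$.

Run the stationary process, and let $(c_i,z_i)$ be the value of $x$ at
time $i$. Consider the event that $c_0\in\operatorname{supp}\psi$, that
$|\eta(0)|\le R$, and that $\omega$ is good. On this event and for
small $\eps$, Lemma~\ref{lem:pathwise} has three consequences: the
solution maps are $\delta$-close to $\varphi_{c_*}\times\Pi$, we have
$|c_i-c_0|\le C\ell\eps^{1/4}$, and $|y|<1$ at all times $i<\ell$. So
for fixed $\eta(0)$ and $W$, Lemma~\ref{lem:LD} bounds by
$Ce^{-\kappa\ell}$ the volume of the set of $x(0)$ for which the event
occurs and
\begin{equation}\label{eq:bad}
  \Bigl|\frac1\ell\sum_{i<\ell}\hat g(z_i)\Bigr|\ge\theta .
\end{equation}
The initial condition is independent of $W$. By Fubini's theorem, the
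Cauchy--Schwarz inequality and Lemma~\ref{lem:density}, the probability
that the event occurs together with~\eqref{eq:bad} is at most
$C\eps^{-C}e^{-\kappa\ell/2}$. This tends to zero.

We set $\hat g=0$ on the zero section. By stationarity,
\[
  \int\psi\hat g\,\dd\mu_\eps
  =\Ex\,\frac1\ell\sum_{i<\ell}\psi(c_i)\hat g(z_i).
\]
Since $\psi(c_i)$ and $\psi(c_0)$ have the same mean, we also have,
uniformly in $i<\ell$,
\[
  \Ex|\psi(c_i)-\psi(c_0)|=2\,\Ex\bigl(\psi(c_0)-\psi(c_i)\bigr)_+
  \le o(1)+2\|\psi\|_\infty\,\mu_\eps(|\eta|>R).
\]
Here we used that the positive part vanishes unless
$c_0\in\operatorname{supp}\psi$. Replacing $\psi(c_i)$ by $\psi(c_0)$
in the sum, we conclude that
\[
  \Bigl|\int\psi\hat g\,\dd\mu_\eps\Bigr|
  \le\theta\int\psi\,\dd\mu_\eps
  +3\|\psi\|_\infty\|g\|_\infty\,\mu_\eps(|\eta|>R)+o(1).
\]
Let $\eps\to0$ and then $R\to\infty$. By the invariance of $\bar\mu$ we
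can replace $\hat g$ by $g$ in the limit, so
$|\int\psi g\,\dd\bar\mu|\le\theta\int\psi\,\dd\bar\mu$. A partition of
unity in $c$ extends this inequality to all $\psi$
in~\eqref{eq:claim}. As $\theta$ was arbitrary, \eqref{eq:claim}
follows. Hence the restriction of $\bar\mu$ to $\{K>0\}$ is
$\mathfrak m\otimes\nu$, for some measure $\mathfrak m$ on
$(0,\infty)$.

\emph{The speed.} Integrate~\eqref{eq:corrector} against $\mu_\eps$,
with $\chi=\phi'\in C_c^\infty(\R)$, and let $\eps\to0$. This gives
\begin{equation}\label{eq:slow}
  \int\bigl(\mathfrak a\,\chi'(K)+\mathfrak b\,\chi(K)\bigr)\dd\bar\mu=0,
\end{equation}
where
\[
  \mathfrak a=\overline{u\,XK}=\sum_aT_ap_a^2+\sum_{a,b}T_aT_bs_{ab}^2,
  \qquad \mathfrak b=\overline{Xu}.
\]
Both $u$ and $X$ change sign under $v\mapsto-v$. So $\mathfrak b$ is an
even polynomial in $\xi$ of degree at most four. As in the proof of
Lemma~\ref{lem:moments}, its quartic part is $-\sum p_a^2$. On
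$\{\xi=0\}$ the function $u$ vanishes, and $Y_0$, $Y_a$ and
$\partial_a$ are tangent to this set. Therefore
$Xu=\frac12|\sum\eta_{ab}S_{ab}|^2$ there, and
\[
  \mathfrak b(q,0)=\sum_{a,b}T_aT_b|S_{ab}|^2>0 .
\]

In~\eqref{eq:slow}, take $\chi(K)=\chi_1(K/t)$ with $\chi_1(0)=1$, and
let $t\downarrow0$. Since $\mathfrak a=\Oh(K)$ near $K=0$, dominated
convergence gives $\int_{\{K=0\}}\mathfrak b\,\dd\bar\mu=0$. Thus the
zero section has measure zero, and $\mathfrak m$ is a probability
measure.

The averages of $\mathfrak a$ and $\mathfrak b$ over $\nu$ have the
form
\[
  \mathfrak a_\nu=a_1K+a_2K^2,\qquad \mathfrak b_\nu=b_0+b_1K-b_2K^2,
\]
where $a_1,a_2,b_0,b_2>0$ by~\eqref{eq:nondeg}.
Equation~\eqref{eq:slow} now says that
$(\mathfrak a_\nu\mathfrak m)'=\mathfrak b_\nu\mathfrak m$ on
$(0,\infty)$, in the sense of distributions. So $\mathfrak m$ is the
normalization of
$\mathfrak a_\nu^{-1}\exp(\int\mathfrak b_\nu/\mathfrak a_\nu)\,\dd K$.
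Partial fractions give~\eqref{eq:speed} with $\alpha=b_0/a_1$,
$K_0=a_1/a_2$ and $T_*=a_2/b_2$. The last constant is a weighted mean
of the temperatures. The limit does not depend on the sequence, which
proves~(1).

Finally, \eqref{eq:heat} and stationarity give
$\mathcal J_j=\int XH_j\,\dd\mu_\eps$. By~(1) and~\eqref{eq:averages},
this converges to $T_j\int\ip{h_j}{\xi}\,\dd\bar\mu$, which proves~(2).
\end{proof}

\appendix

\section{Large deviations for perturbed Anosov flows}

The estimate below follows the volume lemma of Bowen and
Ruelle~\cite{BR75} and the large deviation upper bound of
Young~\cite{You90}. We need it for compositions of different maps that
are only $C^1$-close to the given one, so we include a proof.

Let $\varphi_t$ be a smooth transitive Anosov flow on a closed manifold
$S$. Write $TS=E^u\oplus E^{cs}$, where $E^u$ is the strong unstable
bundle, and put $J^u=|\det D\varphi_1|_{E^u}|$. We denote by
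$\mathcal P$ the topological pressure of $\varphi_1$. For a potential
$\int_0^1g\circ\varphi_t\,\dd t$, it equals the pressure of $g$ for the
flow. We recall from~\cite{BR75} that $\mathcal P(-\log J^u)=0$, that
the SRB measure $\nu$ is the only flow-invariant equilibrium state of
$-\log J^u$, and that the entropy is upper semicontinuous on
flow-invariant measures.

Let $\Ball$ be the open unit ball of $\R^l$, let $\Pi$ be an orthogonal
projection of $\R^l$, and put $\Psi=\varphi_1\times\Pi$.

\begin{lemma}\label{lem:LD}
Let $g\in C^\infty(S)$ with $\int g\,\dd\nu=0$, and put
$\hat g=\int_0^1g\circ\varphi_t\,\dd t$. For every $\theta>0$ there are
$\delta,\kappa,C>0$ with the following property. Let
$\Psi_i\colon S\times\Ball\to S\times\R^l$ be maps that are
$\delta$-close to $\Psi$ in $C^1$, let $y_0\in\Ball$, and let
$\ell\ge1$. Consider the set of $z_0\in S$ whose orbit
$(z_{i+1},y_{i+1})=\Psi_i(z_i,y_i)$ lies in $S\times\Ball$ for $i<\ell$
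and satisfies
\[
  \Bigl|\sum_{i<\ell}\hat g(z_i)\Bigr|\ge\theta\ell .
\]
This set has volume at most $Ce^{-\kappa\ell}$.
\end{lemma}

\begin{proof}
By the symmetry $g\mapsto-g$, it suffices to treat sums that are at
least $\theta\ell$. We call such orbits bad. Use an adapted metric, for
which $D\varphi_1$ expands $E^u$ by at least $\Lambda_2$ and $E^{cs}$
by at most $\Lambda_1$, where $1\le\Lambda_1<\Lambda_2$.

\emph{A potential with negative pressure.} For $s>0$, let $\nu_s$ be a
flow-invariant equilibrium state of $-\log J^u+s\hat g$. The
variational principle gives
$\mathcal P(-\log J^u+s\hat g)\le s\int g\,\dd\nu_s$. As $s\to0$ we
have $\nu_s\to\nu$, by uniqueness and upper semicontinuity. We can
therefore fix $s>0$ such that
\[
  U=-\log J^u+s(\hat g-\theta)\qquad\text{has}\qquad
  \mathcal P(U)=-5\kappa<0 .
\]

\emph{A volume estimate.} Decompose tangent vectors of $S\times\R^l$ as
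$v^u+v^c$, with $v^u\in E^u$ and $v^c\in E^{cs}\oplus\R^l$. Consider
the cones $|v^c|\le\beta|v^u|$. The derivative $D\Psi$ maps them into
the cones of aperture $\beta\Lambda_1/\Lambda_2$, and it expands $v^u$.
For nearby points, define their \emph{chord} to be
$(\exp_z^{-1}z',\,y'-y)$. Suppose that
$\operatorname{dist}(z,z')\le4r$. Since $\Ball$ is convex, the mean
value theorem shows that $\Psi_i$ acts on the chord as $D\Psi$ does, up
to a relative error that tends to zero with $r$ and $\delta$.

We now fix $\beta$, and then $r$ and an upper bound for $\delta$, so
small that the following hold.
\begin{itemize}
\item Each $\Psi_i$ maps nonzero tangent vectors in the cones to
  nonzero tangent vectors in the cones. The same holds for chords with
  $\operatorname{dist}(z,z')\le4r$.
\item The Jacobian of $\Psi_i$ on any plane of dimension $\dim E^u$
  inside the cone at $(z,y)$ is at least $e^{-\kappa}J^u(z)$.
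\item $|U(z)-U(z')|\le\kappa$ when $\operatorname{dist}(z,z')\le2r$.
\end{itemize}

Cover $S$ by finitely many small charts. Foliate each by parallel discs
of dimension $\dim E^u$, whose tangent vectors and chords lie in the
cones. By Fubini's theorem, it is enough to estimate the bad set inside
one such disc, uniformly in the disc.

Let $Z$ be a Borel subset of the disc whose orbits are defined up to
time $m$, and whose $S$-components stay pairwise $4r$-close up to that
time. The composition $\Psi_{m-1}\circ\dots\circ\Psi_0$ is injective on
$Z$, and all chords of the image lie in the cones. For $r$ small, the
image is therefore, in normal coordinates, a uniformly Lipschitz graph
over a bounded subset of $E^u$. So its Hausdorff measure of dimension
$\dim E^u$ is bounded by a constant. The area formula gives
\begin{equation}\label{eq:volume}
  \operatorname{vol}(Z)\le Ce^{\kappa m}\,
  \sup_Z\exp\Bigl(-\sum_{i<m}\log J^u(z_i)\Bigr).
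\end{equation}

\emph{Summing over itineraries.} By the definition of pressure, there
are an integer $\tau$ and a finite $(\tau,r)$-spanning set $\Sigma$ for
$\varphi_1$ such that
\[
  \sum_{e\in\Sigma}\exp U_\tau(e)\le e^{-4\kappa\tau},\qquad
  U_\tau=\sum_{i<\tau}U\circ\varphi_i .
\]
Decrease $\delta$ so that the $S$-component of any perturbed orbit
segment of length $\tau$ stays $r$-close to the $\varphi_1$-orbit of
its first point. We may assume $N=\lfloor\ell/\tau\rfloor\ge1$. Each
orbit then has an itinerary $(e_0,\dots,e_{N-1})\in\Sigma^N$, in the
sense that
\[
  \operatorname{dist}\bigl(z_{b\tau+i},\varphi_i(e_b)\bigr)\le2r
  \qquad\text{for }0\le i<\tau,\ 0\le b<N .
\]
Let $Z$ be the set of bad points of the disc with a given itinerary.
Along a bad orbit,
\[
  -\sum_{i<\ell}\log J^u(z_i)\le\sum_{i<\ell}U(z_i)
  \le C+\kappa\ell+\sum_{b<N}U_\tau(e_b).
\]
So~\eqref{eq:volume} with $m=N\tau-1$ gives
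$\operatorname{vol}(Z)\le Ce^{2\kappa\ell}\prod_b\exp U_\tau(e_b)$,
where $C$ absorbs the at most $\tau$ remaining terms. Summing over all
itineraries yields the bound
$Ce^{2\kappa\ell}e^{-4\kappa N\tau}\le C'e^{-2\kappa\ell}$.
\end{proof}

\end{document}
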